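\documentclass[10pt, oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\renewcommand*\proofname{\upshape{\bfseries{Proof}}}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tD}{\tilde{\mathcal{D}}}
\newcommand{\hZ}{\hat{\mathcal{Z}}}
\newcommand{\End}{\mathcal{E}nd}
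\newcommand{\Hom}{\mathcal{H}om}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}[1]{\partial_{\langle #1\rangle}}

\title{On the log local Cartier transform of higher level\\
as a twist of Cartier descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For an integral log smooth morphism in characteristic $p$ with a log strong
lifting of Frobenius, Ohkawa split the indexed algebra of log differential
operators of level $m$ over its completed center, and deduced an equivalence
between certain $\cD$-modules and certain Higgs modules. His proof rests on
the Azumaya property of this algebra. We give a short direct proof. The
exponential of the divided Frobenius defines an automorphism which translates
the $p^{m+1}$-curvature. This automorphism turns the theorem into Cartier
descent, which we prove by a change of basis. The argument needs no
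integrality or noetherian hypothesis, and it gives a splitting before
completion.
\end{abstract}

\section{Introduction}

On a smooth scheme $X/S$ of characteristic $p$, Cartier descent identifies
integrable connections of $p$-curvature zero with modules on the Frobenius
twist $X'$. Given a lifting of Frobenius modulo $p^2$, Ogus-Vologodsky
\cite[Theorem 2.11]{OV} extended it to an equivalence between certain
$\cD$-modules and certain Higgs modules, the local Cartier transform.
Schepler \cite{S} carried this over to log schemes, and Gros-Le Stum-Quir\'os
\cite{GLQ} to Berthelot's differential operators of level $m$. Ohkawa
\cite{O2} obtained the common generalization. The purpose of this paper is to
give a simpler proof of his theorem. We begin with its statement.

\subsection{The log local Cartier transform of higher level}

Let $X\to S$ be a log smooth morphism of fine log schemes of characteristic
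$p$, and let $F:X\to X'$ be its $(m+1)$-st relative Frobenius. In general $F$
is not flat. One therefore replaces $\cO_{X'}\subset\cO_X$ by the algebras
$\cB=\cB^{(m+1)}_{X/S}\subset\cA=\cA^{gp}_X$ of Lorenzon \cite{L} and
Montagnon \cite{M}, which are indexed by $\cI=\cM_X^{gp}/\cO_X^*$. Put
\[
\cD=\cD^{(m)}_{X/S},\qquad \tD=\cA\otimes_{\cO_X}\cD,\qquad
\cZ=S^{\cdot}\cT_{X'/S},
\]
and let $\hZ$ be the completion of $\cZ$ along its augmentation ideal
$\cZ_+$. The $p^{m+1}$-curvature map $\beta:\cZ\to\cD$ makes $\tD$ a
$\cZ$-algebra. Finally, put
\[
\cN=\cA\otimes_{\cO_X}F^*\hZ=\cA\otimes_{\cO_{X'}}\hZ .
\]

\begin{theo}\label{split}
A log strong lifting $\tilde F$ of $F$ {\rm(Definition \ref{strong})}
determines an isomorphism of $\cI$-indexed
$\cB\otimes_{\cO_{X'}}\hZ$-algebras
\[
(\cB\otimes_{\cO_{X'}}\hZ)\otimes_{\cB\otimes_{\cO_{X'}}\cZ}\tD
=\hZ\otimes_{\cZ}\tD
\xrightarrow{\ \cong\ }\End_{\cB\otimes_{\cO_{X'}}\hZ}(\cN).
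\]
\end{theo}

\begin{theo}\label{main}
In the situation of Theorem \ref{split}, let $\cJ$ be any sheaf of
$\cI$-sets. Then $\cF\mapsto\Hom_{\hZ\otimes_{\cZ}\tD}(\cN,\cF)$ is an
equivalence of categories
\[
C_{\tilde F}:
\left(\begin{array}{c}\cJ\text{-indexed left}\\
\hZ\otimes_{\cZ}\tD\text{-modules}\end{array}\right)
\xrightarrow{\ \cong\ }
\left(\begin{array}{c}\cJ\text{-indexed}\\
\cB\otimes_{\cO_{X'}}\hZ\text{-modules}\end{array}\right),
\]
and $\cE\mapsto\cN\otimes_{\cB\otimes_{\cO_{X'}}\hZ}\cE$ is a quasi-inverse.
\end{theo}

These are Theorems 4.3 and 4.4 of \cite{O2}. There $X\to S$ is integral, and
the construction also assumes that $S$ is noetherian and that $X\to S$ is of
finite type. We do not need these assumptions.

Ohkawa constructs a stratification on $F^*\Gamma_{\cdot}\Omega^1_{X'/S}$,
dualizes it, and extends the resulting action to the completion. To see that
this gives an isomorphism he invokes three further results: the computation
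of the center of $\tD$ \cite[Theorem 4.16]{O1}, the Azumaya property of $\tD$
\cite[Corollary 4.20]{O1}, and a splitting criterion for indexed Azumaya
algebras \cite[Corollary 2.5]{S}. The last one is proved by faithfully flat
base change and the theory of projective modules over indexed local rings.
We know of no other proof in this generality. The recent account of Fersi
\cite[Section 4]{F}, at level $0$, also goes through the Azumaya property.
Barz \cite{Ba} and Terentiuk \cite{T} study the case of level $0$ and a
normal crossings divisor by means of stacks.

\subsection{The proof by twisting}

A differential operator $D$ is a linear form on the algebra $\cP$ of
principal parts. If $u$ is a group-like element of $\cP$, then
$D\mapsto D(u\,\cdot\,)$ is a ring automorphism. We allow coefficients in
$\cZ$ and take for $u$ the exponential of the divided Frobenius. We obtain an
automorphism $\tau$ of $\tD\otimes_{\cO_{X'}}\cZ$ such that
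\[
\tau(\beta(\xi)\otimes1)=\beta(\xi)\otimes1+1\otimes\alpha(\xi),
\qquad \alpha(\xi)\equiv-\xi \pmod{\cZ_+^2}
\qquad(\xi\in\cT_{X'/S}).
\]
So $\tau$ identifies the quotient in which the curvature equals $\alpha$ with
the quotient in which it vanishes. The second quotient is
$\End_{\cB}(\cA)\otimes_{\cO_{X'}}\cZ$ by Cartier descent. Since $\alpha$
becomes invertible on $\hZ$, Theorem \ref{split} follows. The argument uses
none of the three results above, and it involves no dual stratification and
no extension of an action. In \cite{O1}, Cartier descent of higher level is
itself an application of the Azumaya property, so we include a direct proof.

Several ingredients come from earlier work. At level $0$, the twist of a
connection by a Higgs field and the map $\alpha$ appear, up to sign, in
\cite[Theorems 2.11 and 2.13]{OV}; see \cite[Section 4.4]{S} for log schemes.
Lan-Sheng-Zuo \cite{LSZ} present the Cartier transform of level $0$ as an
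exponential twist of Cartier descent, with a truncated exponential used for
glueing. Taking the difference of two liftings goes back to \cite{DI}. The
divided Frobenius of level $m$ and its dual are due to \cite{GLQ}, and to
\cite{O2} for log schemes. The proof in \cite{GLQ} also avoids the Azumaya
property, by a duality argument which uses the flatness of $F$. Our
contribution is to realize the twist, at every level, as an automorphism of
the indexed algebra, and to read off the theorem from it.

\subsection{Overview}

Section \ref{review} fixes the definitions and states the foundational facts
that we use. Section \ref{descent} proves Cartier descent. Section
\ref{frobenius} constructs $u$ and computes $\alpha$. Section \ref{transform}
proves the two theorems and identifies the functor with that of \cite{O2}.

\subsection{Conventions}

We fix a prime $p$ and an integer $m\geq0$, and put $q=p^{m+1}$. We use
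multi-index notation in $\mathbb N^r$, with standard basis
$\varepsilon_1,\dots,\varepsilon_r$, and put $K=\{0,\dots,q-1\}^r$. Sheaves
and the word ``locally'' refer to the \'etale topology. Log structures are
written multiplicatively.

\section{Review}\label{review}

\subsection{Log differential operators of higher level}\label{operators}

This subsection applies to any log smooth morphism $X\to S$ of fine log
schemes on which $p$ is nilpotent. The reference is \cite[Chapitre 2]{M},
which extends \cite{B} to log schemes.

Let $P^n$ be the log $m$-PD neighborhood of order $n$ of the diagonal, with
projections $p_0,p_1:P^n\to X$. Its structure sheaf $\cP^n$ is an
$\cO_X$-algebra through $p_0$. The closed immersion $X\to P^n$ is exact, and
its ideal $\bar I$ satisfies $\bar I^{n+1}=0$. It comes with a PD ideal
inside $\bar I$ which contains $x^{p^m}$ for all $x\in\bar I$. One writes
$x^{\{k\}}=x^c(x^{p^m})^{[l]}$ for $k=lp^m+c$ with $0\leq c<p^m$.

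We put $\cP=\varprojlim\cP^n$. Tensor products with $\cP$ are formed at
finite order before passing to the limit, so every identity below is an
identity at each finite order. We write $v(0)\in\cP^0=\cO_X$ for the constant
term of $v\in\cP$.

There is a homomorphism $\mu:\cM_X^{gp}\to\cP^*$ characterized by
$p_1^*s=\mu(s)\,p_0^*s$, and $\mu(s)$ has constant term $1$. Locally there
exist \emph{coordinates}, that is, $t_1,\dots,t_r\in\cM_X$ such that the
$d\log t_i$ form a basis of $\Omega^1_{X/S}$. Put $\mu_i=\mu(t_i)$ and
$\eta_i=\mu_i-1$. We use the following facts.

\begin{itemize}
\item[(P1)] The $\eta^{\{k\}}=\prod_i\eta_i^{\{k_i\}}$ with $|k|\leq n$ form
an $\cO_X$-basis of $\cP^n$, and the others vanish in $\cP^n$
\cite[Proposition 2.2.1]{M}. The dual basis of
$\cD=\bigcup_n\Hom_{\cO_X}(\cP^n,\cO_X)$ is denoted by $\dd{k}$. We put
$\partial_i=\dd{\varepsilon_i}$.

\item[(P2)] The product of $\cD$ is $DD'=D\circ(\id\otimes D')\circ\delta$,
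where $\delta:\cP\to\cP\otimes_{\cO_X}\cP$ is the comultiplication
\cite[2.3.2]{M}. The maps $\delta$, $x\mapsto x\otimes1$ and
$x\mapsto1\otimes x$ are PD morphisms, and
$\delta(\mu(s))=\mu(s)\otimes\mu(s)$.

\item[(P3)] The $\dd{k}$ commute with each other. Modulo operators of lower
order,
\[
\dd{k}\dd{l}\equiv\frac{\nu(k+l)}{\nu(k)\nu(l)}\,\dd{k+l},
\qquad\text{where}\quad
\nu(k)=\prod_i\frac{k_i!}{\lfloor k_i/p^m\rfloor!}
\]
\cite[Lemme 2.3.4]{M}.
\end{itemize}

For $D\in\cD$ and $v\in\cP$, we define the \emph{twist} $D^v\in\cD$ by
\[
D^v(x)=D(vx).
\]
Clearly $(D^v)^w=D^{vw}=(D^w)^v$. For $f\in\cO_X$, (P2) gives
$Df=D^{p_1^*f}$.

\subsection{Indexed algebras}

From now on $X\to S$ is of characteristic $p$. The sections of an
$\cI$-indexed algebra have degrees in $\cI$. Only sections of equal degree
can be added, and degrees add under multiplication. Modules indexed by a
sheaf of $\cI$-sets are defined in the same way. The members of a basis may
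have different degrees, and $\Hom$ and $\End$ include the maps which shift
degrees. See \cite{L} and \cite[Section 2]{S}.

The part of $\cA$ whose degree is the class of $s\in\cM_X^{gp}$ is a free
$\cO_X$-module with one generator $e_s$. One has $e_se_t=e_{st}$, and $e_f=f$
for $f\in\cO_X^*$. The canonical stratification of $\cA$ is the
multiplicative map
\[
\rho:\cA\to\cA\otimes_{\cO_X}\cP,\qquad
fe_s\mapsto e_s\otimes p_1^*(f)\mu(s).
\]
The constant term of $\rho(a)$ is $a$, and
$(\rho\otimes\id)\rho=(\id\otimes\delta)\rho$. An operator $D$ acts on $\cA$
by $(\id\otimes D)\rho$. This makes $\cA$ a module over
$\tD=\cA\otimes_{\cO_X}\cD$, whose product is given by the Leibniz rule. In
terms of twists, that rule reads
\begin{equation}\label{leibniz}
(e_s\otimes D)(e_t\otimes D')=e_{st}\otimes D^{\mu(t)}D'.
\end{equation}
The algebra $\cB$ consists of the horizontal sections:
\[
\cB=\{a\in\cA\mid\rho(a)=a\otimes1\}.
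\]
Remark \ref{sameB} checks that this agrees with the description in
\cite{O2}. Since $\rho$ is multiplicative, $\tD$ acts $\cB$-linearly on
$\cA$.

\subsection{Frobenius and curvature}

Let $X''$ be the base change of $X$, in fine log schemes, by the $(m+1)$-st
power of the absolute Frobenius of $S$. The Frobenius morphism $X\to X''$
factors uniquely as a purely inseparable morphism $F:X\to X'$ followed by a
log \'etale morphism $X'\to X''$ \cite[Proposition 4.10]{K}. We identify
sheaves on $X$ and on $X'$. The projection $\pi:X'\to X$ satisfies
$F^*\pi^*f=f^q$ and $\Omega^1_{X'/S}=\pi^*\Omega^1_{X/S}$.

\begin{lemm}\label{frob}
The map $F^*:\cO_{X'}\to\cO_X$ is injective, and $Fp_0=Fp_1$ on every $P^n$.
\end{lemm}

\begin{proof}
The morphism $F$ is a composite of $m+1$ first relative Frobenius morphisms
of log smooth $S$-schemes. Each of these identifies the functions on its
target with the kernel of $d$ on its source \cite[Theorem 4.12 (1)]{K}. This
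gives the injectivity.

For $x\in\bar I$ we have $x^q=p!\,x^{\{q\}}=0$. Hence $p_0^*f^q=p_1^*f^q$ and
$\mu(s^q)=1$, so $Fp_0$ and $Fp_1$ have the same composite with the log
\'etale map $X'\to X''$. They also agree on $X$, so they are equal.
\end{proof}

Consequently $p_0^*$, $p_1^*$, $\delta$ and $\rho$ are $\cO_{X'}$-linear, and
$\cO_{X'}$ lies in $\cB$ and is central in $\tD$. Given coordinates, let
$\xi_1,\dots,\xi_r$ be the basis of $\cT_{X'/S}$ dual to the
$d\log\pi^*t_i$. The \emph{$p^{m+1}$-curvature map} is the homomorphism of
$\cO_{X'}$-algebras
\[
\beta:\cZ\to\cD,\qquad \xi_i\mapsto\zeta_i:=\dd{q\varepsilon_i}.
\]
It does not depend on the coordinates; see
\cite[Definition 3.10, Proposition 3.11]{O1}, or Remark \ref{intrinsic}
below.

\section{Cartier descent}\label{descent}

In this section we compute the quotient of $\tD$ in which the curvature
vanishes. We fix coordinates and let $\cR\subset\cP$ be the
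$\cO_X$-subalgebra generated by $\eta_1,\dots,\eta_r$.

\begin{lemm}\label{basic}
{\rm(1)} Both $\{\eta^{\{k\}}\}_{k\in K}$ and $\{\mu^k\}_{k\in K}$ are
$\cO_X$-bases of $\cR$. Moreover, $\cR$ contains $p_1^*f$ and $\mu(s)$ for
all $f\in\cO_X$ and $s\in\cM_X^{gp}$.

{\rm(2)} The form $\zeta_i$ vanishes on $\cR$, and
$\zeta_i(vw)=v(0)\zeta_i(w)+w(0)\zeta_i(v)$ for $v,w\in\cP$. In other words,
\begin{equation}\label{translate}
\zeta_i^{\,v}=v(0)\,\zeta_i+\zeta_i(v).
\end{equation}

{\rm(3)} The operator $\zeta_i$ is central in $\tD$.
\end{lemm}

\begin{proof}
(1) We have $\eta_i^q=0$, and $\eta^k$ is a unit multiple of $\eta^{\{k\}}$
for $k\in K$. This gives the first basis, and the second is obtained from the
$\eta^k$ by a unitriangular matrix. The sections $p_1^*f$ and $\mu(s)$ of
$\cP^n$ come from the $n$-th log infinitesimal neighborhood of the diagonal.
The ideal $I$ of $X$ in that neighborhood is nilpotent, and the $\eta_i$
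generate $I/I^2=\Omega^1_{X/S}$. So every function on it is a polynomial in
the $\eta_i$.

(2) The first claim follows from (1). For the second we may take
$v=\eta^{\{k\}}$ and $w=\eta^{\{l\}}$ with $k,l\neq0$, and we must show that
$\zeta_i(vw)=0$. As $vw$ is a multiple of $\eta^{\{k+l\}}$, we may assume
$k+l=q\varepsilon_i$. Then $k,l\in K$, so $vw\in\cR$.

(3) By (1) and (2), $\zeta_i^{\,p_1^*f}=f\zeta_i$ and
$\zeta_i^{\,\mu(s)}=\zeta_i$. So $\zeta_i$ commutes with $f$ and with $e_s$.
It commutes with the $\dd{k}$ by (P3).
\end{proof}

Put $\theta_i=e_{t_i}$, and let $\cA[k]=\{a\in\cA\mid\rho(a)=a\otimes\mu^k\}$
for $k\in K$. The next lemma recovers Montagnon's freeness theorem
\cite[Corollaire 4.2.1]{M}.

\begin{lemm}\label{free}
We have $\cA=\bigoplus_{k\in K}\cA[k]$ and $\cA[k]=\cB\theta^k$. Thus
$\{\theta^k\}_{k\in K}$ is a $\cB$-basis of $\cA$.
\end{lemm}

\begin{proof}
By Lemma \ref{basic} (1), we can write $\rho(a)=\sum_{k\in K}a_k\otimes\mu^k$
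in a unique way. The constant term gives $a=\sum a_k$. Coassociativity gives
$\sum\rho(a_k)\otimes\mu^k=\sum a_k\otimes\mu^k\otimes\mu^k$, so
$a_k\in\cA[k]$. The sum is direct because the $a_k$ are unique. Finally,
$\theta^k$ is a unit which lies in $\cA[k]$, and $\cA[0]=\cB$.
\end{proof}

For trivial log structures, the following is \cite[Proposition 2.2.7]{B}.

\begin{pro}\label{cartier}
The action of $\tD$ on $\cA$ induces an isomorphism
\[
\tD/\beta(\cT_{X'/S})\tD\xrightarrow{\ \cong\ }\End_{\cB}(\cA).
\]
\end{pro}

\begin{proof}
The $\zeta_i$ act by zero, since $\rho(\cA)\subset\cA\otimes\cR$. So the map
is defined, and it is left $\cA$-linear. It suffices to show that the
$\dd{k}$ with $k\in K$ generate the source over $\cA$ and map to a basis of
the target.

The $p$-adic valuation of $\nu(k)$ is
$\sum_i\sum_{s=1}^m\lfloor k_i/p^s\rfloor$. Hence
$\nu(k+q\varepsilon_i)$ and $\nu(k)\nu(q\varepsilon_i)$ have the same
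valuation. By (P3), $\dd{k+q\varepsilon_i}$ is a unit multiple of
$\zeta_i\dd{k}$ modulo operators of lower order. The first assertion follows
by induction on the order.

By Lemma \ref{free}, the map
$\varphi\mapsto(\theta^{-l}\varphi(\theta^l))_{l\in K}$ identifies the left
$\cA$-module $\End_{\cB}(\cA)$ with $\cA^K$. It sends $\dd{k}$ to
$(\dd{k}(\mu^l))_{l\in K}$. For $k\in K$, these are the rows of the
transition matrix between the two bases of $\cR$, which is invertible.
\end{proof}

\begin{rem}\label{sameB}
In \cite{O2}, $\cB^{(m+1)}_{X/S}$ is introduced as
$\Hom_{\cD^{(m+1)}_{X/S}}(F^*\cD^{(0)}_{X'/S},\cA)$, embedded in $\cA$ by
evaluation at $1\otimes1$. To compare it with $\cB$, work at level $m+1$. The
stratification of $F^*\cD^{(0)}_{X'/S}$ is pulled back along the PD morphism
which sends $\mu(\pi^*t_i)-1$ to $\mu_i^q-1=\eta_i^q$. So $\dd{k}(1\otimes1)$
equals $1\otimes\dd{k/q}$ if $q$ divides $k$, and is zero otherwise. Hence
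$a\in\cB^{(m+1)}_{X/S}$ if and only if $\rho(a)$ involves only the
$\eta^{\{k\}}$ with $q\mid k$, that is, only the $\mu^k$ with $q\mid k$. Thus
$\cB^{(m+1)}_{X/S}$ is the sum of the pieces $\cA[k]$ of level $m+1$ with
$q\mid k$. Passing to level $m$ reduces the exponent of $\mu^k$ modulo $q$,
so this sum is the piece $\cA[0]=\cB$ of level $m$.
\end{rem}

\section{The divided Frobenius and its exponential}\label{frobenius}

In this section we construct the element $u$ by which we twist. The
hypothesis is that of \cite[Definition 3.5]{O2}.

\begin{defi}\label{strong}
Let $\tilde S$ be a lifting of $S$, and let $\tilde F:\tilde X\to\tilde X'$
be an $\tilde S$-morphism lifting $F$, where all the liftings are fine log
schemes flat over $\mathbb Z/p^2\mathbb Z$. It is a log strong lifting if,
whenever $\tilde s$ and $\tilde s'$ lift $s\in\cM_X$ and $\pi^*s$, there is
locally a $\tilde g\in\cO_{\tilde X}$ with
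\[
\tilde F^*\tilde s'=\tilde s^{\,q}\,(1+p\tilde g^{\,p^m}).
\]
\end{defi}

We fix such an $\tilde F$. The morphism $\tilde X\to\tilde S$ is log
smooth,\footnote{Locally $X$ has a log smooth lifting $Y$ over $\tilde S$
\cite[Proposition 3.14]{K}, and the identity of $X$ extends to
$\tilde X\to Y$. This map is an isomorphism modulo $p$, hence an isomorphism
because $\tilde X$ is flat over $\mathbb Z/p^2\mathbb Z$.}
so Subsection \ref{operators} applies to it. By (P1), its neighborhoods
$\tilde P^n$ are flat over $\mathbb Z/p^2\mathbb Z$ and reduce to $P^n$.
Thus multiplication by $p$ identifies $\cP^n$ with the ideal of $P^n$ in
$\tilde P^n$, which has square zero.

By Lemma \ref{frob}, the two maps
$\tilde Fp_1,\tilde Fp_0:\tilde P^n\to\tilde X'$ agree modulo this ideal.
Their difference is therefore a log derivation with values in it
\cite[Proposition 3.9]{K}. As $n$ varies, we get a global $\cO_{X'}$-linear
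map $\psi:\Omega^1_{X'/S}\to\cP$, the \emph{divided Frobenius}, such that
\begin{equation}\label{defpsi}
\mu(\tilde F^*\tilde s')=1+p\,\psi(d\log s')
\end{equation}
for every $s'\in\cM_{X'}$ with a lift $\tilde s'$.

Given coordinates, put $\psi_j=\psi(d\log\pi^*t_j)$ and $x_j=\eta_j^{p^m}$.
Choose lifts of $t_j$ and $\pi^*t_j$, and let $g_j\in\cO_X$ be the reduction
of the corresponding $\tilde g$. For $x$ in a PD ideal, we write
$\log(1+x)=\sum_{l\geq1}(-1)^{l-1}(l-1)!\,x^{[l]}$. In characteristic $p$,
the terms with $l>p$ vanish.

\begin{lemm}\label{psi}
We have $\delta(\psi_j)=\psi_j\otimes1+1\otimes\psi_j$ and
\[
\psi_j=\log(1+x_j)+(p_1^*g_j-p_0^*g_j)^{p^m}.
\]
\end{lemm}

\begin{proof}
By \eqref{defpsi} and (P2),
$\delta(1+p\psi_j)=(1+p\psi_j)\otimes(1+p\psi_j)$. The first formula follows
by flatness. For the second, use the same letters $\eta_j$, $x_j$ on
$\tilde X$. Since $(1+\eta_j)^{p^m}\equiv1+x_j$ modulo $p$, we have modulo
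$p^2$
\[
\mu(\tilde t_j)^q=(1+x_j)^p
=1+\sum_{l=1}^{p}p(p-1)\cdots(p-l+1)\,x_j^{[l]}=1+p\log(1+x_j).
\]
Now multiply by
$\mu(1+p\tilde g_j^{\,p^m})=1+p\,(p_1^*g_j-p_0^*g_j)^{p^m}$.
\end{proof}

\begin{rem}\label{intrinsic}
The lemma shows that $\psi_j\equiv-\eta_j^{\{q\}}$ modulo $\cR$. So, for
$\xi\in\cT_{X'/S}$, the operator $\beta(\xi)$ is the only one of order
$\leq q$ which kills $\cR$ and satisfies $\beta(\xi)\circ\psi=-\xi$. Since
$\cR$ is generated by all the $\mu(s)$, this describes $\beta$ without
coordinates.
\end{rem}

We now extend scalars from $\cO_{X'}$ to $\cZ$. We extend $\delta$, the
constant term and all operators $\cZ$-linearly. Locally
$\cP^n\otimes_{\cO_{X'}}\cZ$ is the polynomial ring
$\cP^n[\xi_1,\dots,\xi_r]$, so the divided powers extend uniquely to it. We
regard $\psi=\sum_j\psi_j\xi_j$ as a global section of
$\cP\otimes_{\cO_{X'}}\cZ$.

\begin{pro}\label{exp}
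{\rm(1)} The series $u=\exp(\psi)=\sum_{k\geq0}\psi^{[k]}$ defines a global
unit of $\cP\otimes_{\cO_{X'}}\cZ$, with $u(0)=1$ and
$\delta(u)=u\otimes u$.

{\rm(2)} There is a unique $\cO_{X'}$-algebra endomorphism $\alpha$ of $\cZ$
with $\alpha(\xi)=\beta(\xi)(u)$ for $\xi\in\cT_{X'/S}$. In coordinates,
\begin{equation}\label{alpha}
\alpha(\xi_i)=-\xi_i+\xi_i^p+\sum_j\pi^*(\partial_ig_j)\,\xi_j^p.
\end{equation}
\end{pro}

\begin{proof}
(1) By Lemma \ref{basic} (1), we can write
$p_1^*g_j-p_0^*g_j=\sum_lb_{lj}\eta_l$ with $b_{lj}\in\cR$. Reading this in
$\cP^1$ gives $b_{lj}(0)=\partial_lg_j$. Lemma \ref{psi} becomes
\[
\psi=\sum_l\bigl(\xi_l\log(1+x_l)+c_lx_l\bigr),
\qquad c_l=\sum_jb_{lj}^{\,p^m}\xi_j.
\]
So $\psi$ lies in the PD ideal, and $\psi^{[k]}$ lies in the ideal generated
by the $\prod_lx_l^{[a_l]}=\eta^{\{p^ma\}}$ with $|a|\geq k$. The series is
therefore finite at each finite order. Its constant term is $1$ and its
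inverse is $\exp(-\psi)$. By (P2) and Lemma \ref{psi},
$\delta(u)=\exp(\psi\otimes1+1\otimes\psi)=u\otimes u$.

(2) The identity
$\exp(y\log(1+x))=\sum_ky(y-1)\cdots(y-k+1)\,x^{[k]}$ holds for divided power
series in $x$ over $\mathbb Z[y]$, because it holds in $\mathbb Q[y][[x]]$.
Hence
\begin{equation}\label{product}
u=\prod_l\Bigl(\sum_{k\geq0}\xi_l(\xi_l-1)\cdots(\xi_l-k+1)\,x_l^{[k]}\Bigr)
\Bigl(\sum_{k\geq0}c_l^{\,k}\,x_l^{[k]}\Bigr).
\end{equation}
By Lemma \ref{basic} (2), $\zeta_i$ turns a product of series with constant
term $1$ into a sum. By the same lemma, for $k\geq1$, it sends $c\,x_l^{[k]}$
to $c(0)$ if $(l,k)=(i,p)$ and to $0$ otherwise. Therefore
\[
\zeta_i(u)=\xi_i(\xi_i-1)\cdots(\xi_i-p+1)+c_i(0)^p
=\xi_i^p-\xi_i+\sum_j(\partial_ig_j)^q\,\xi_j^p.
\]
Since $(\partial_ig_j)^q=F^*\pi^*(\partial_ig_j)$, this lies in $\cZ$, which
is a subsheaf of $\cO_X\otimes_{\cO_{X'}}\cZ$ by Lemma \ref{frob}. So
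$\xi\mapsto\beta(\xi)(u)$ is a global $\cO_{X'}$-linear map
$\cT_{X'/S}\to\cZ$, and it extends uniquely to the symmetric algebra.
\end{proof}

\section{Local Cartier transform}\label{transform}

In this section we twist by $u$ and deduce the theorems of the introduction.

\begin{lemm}\label{twist}
The map $\tau:e_s\otimes D\mapsto e_s\otimes D^u$ is an automorphism of the
indexed algebra $\tD\otimes_{\cO_{X'}}\cZ$. It is the identity on
$\cA\otimes_{\cO_{X'}}\cZ$, and
\[
\tau\bigl(\beta(\xi)\otimes1-1\otimes\alpha(\xi)\bigr)=\beta(\xi)\otimes1
\qquad(\xi\in\cT_{X'/S}).
\]
\end{lemm}

\begin{proof}
The twist by $u$ is left linear over $\cO_X\otimes_{\cO_{X'}}\cZ$, so $\tau$
is well defined. Its inverse is the twist by $u^{-1}$. It fixes the operators
of order $0$, because $u(0)=1$. Since $\delta(u)=u\otimes u$, we have
\[
(DD')^u(x)=D\Bigl((\id\otimes D')\bigl((u\otimes u)\,\delta(x)\bigr)\Bigr)
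=D\Bigl(u\cdot(\id\otimes D'^{\,u})\bigl(\delta(x)\bigr)\Bigr)
=(D^uD'^{\,u})(x).
\]
The twists by $u$ and by $\mu(t)$ commute, so $\tau$ respects the product
\eqref{leibniz}. Finally, \eqref{translate} gives
$\zeta_i^{\,u}=\zeta_i+\alpha(\xi_i)$.
\end{proof}

We first obtain a splitting before completion.

\begin{theo}\label{algebraic}
The automorphism $\tau$ induces an isomorphism of $\cI$-indexed
$\cB\otimes_{\cO_{X'}}\cZ$-algebras
\[
\tD\otimes_{\cZ,\alpha}\cZ\xrightarrow{\ \cong\ }
\End_{\cB}(\cA)\otimes_{\cO_{X'}}\cZ.
\]
\end{theo}

\begin{proof}
The left side is the quotient of $\tD\otimes_{\cO_{X'}}\cZ$ by the central
sections $\beta(\xi)\otimes1-1\otimes\alpha(\xi)$. By Proposition
\ref{cartier}, the right side is the quotient by the $\beta(\xi)\otimes1$.
By Lemma \ref{twist}, $\tau$ carries the first family to the second.
\end{proof}

\begin{proof}[{\upshape\bfseries Proof of Theorem \ref{split}}]
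By \eqref{alpha}, $\alpha$ preserves $\cZ_+$ and acts on
$\cZ_+^n/\cZ_+^{n+1}$ by $(-1)^n$. So it induces an automorphism of every
$\cZ/\cZ_+^n$, and hence an automorphism $\hat\alpha$ of $\hZ$. Let
$\sigma:\cZ\to\hZ$ be the restriction of $\hat\alpha^{-1}$. Then
$\sigma\circ\alpha$ is the natural inclusion. Extending scalars along
$\sigma$ in Theorem \ref{algebraic}, we get
\[
\tD\otimes_{\cZ}\hZ\xrightarrow{\ \cong\ }
\End_{\cB}(\cA)\otimes_{\cO_{X'}}\hZ
=\End_{\cB\otimes_{\cO_{X'}}\hZ}(\cN).
\]
The last equality holds because $\cA$ is locally free of finite rank over
$\cB$ (Lemma \ref{free}).
\end{proof}

\begin{proof}[{\upshape\bfseries Proof of Theorem \ref{main}}]
This is the usual Morita argument; compare \cite[Theorem 2.2]{S}. The two
functors are adjoint, so we may check locally that the unit and the counit
are isomorphisms. The $v_k=\theta^k\otimes1$ with $k\in K$ form a basis of
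$\cN$, and $v_0$ has degree zero. By Theorem \ref{split}, the corresponding
matrix units $E_{kl}$ are sections of $\hZ\otimes_{\cZ}\tD$, and evaluation
at $v_0$ identifies $C_{\tilde F}(\cF)$ with $E_{00}\cF$. The counit is
$v_k\otimes f\mapsto E_{k0}f$, and it has the inverse
$f\mapsto\sum_kv_k\otimes E_{0k}f$. The unit is the isomorphism
$\cE\to v_0\otimes\cE=E_{00}(\cN\otimes\cE)$.
\end{proof}

We end with an explicit description of the functor and a comparison with
\cite{O2}.

\begin{rem}\label{formula}
By construction, $D\in\cD$ sends $1\otimes1\in\cN$ to
$(\id\otimes\sigma)(D(u))$. Reading \eqref{product} at order $p^m$, we find
that the action on $C_{\tilde F}^{-1}(\cE)=\cA\otimes_{\cB}\cE$ satisfies
\[
\dd{p^s\varepsilon_i}(1\otimes e)=
\begin{cases}
0&\text{if } 0\leq s<m,\\
1\otimes\sigma(\xi_i)e+\sum_j(\partial_ig_j)^{p^m}\otimes\sigma(\xi_j)e
&\text{if } s=m.
\end{cases}
\]
If all the $g_j$ vanish, then $\alpha(\xi_i)=\xi_i^p-\xi_i$ and
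$\sigma(\xi_i)=-\sum_{n\geq0}\xi_i^{p^n}$.
\end{rem}

\begin{rem}
The map $\Psi:F^*\Gamma_{\cdot}\Omega^1_{X'/S}\to\cP$ of
\cite[Section 3]{O2} is the PD extension of $\psi$. Since
$u=\sum_k\prod_j\psi_j^{[k_j]}\xi_j^{k_j}$, its dual $\Phi$ is the map
$D\mapsto D(u)$. In \cite[Section 4]{O2}, an operator $D$ sends
$1\otimes z\in F^*\hZ$ to $\Phi(D)z$, and $\hZ$ acts through
$\Phi\circ\beta=\hat\alpha$. Thus $\id\otimes\hat\alpha^{-1}$ is an
isomorphism from Ohkawa's splitting module to ours, and the two functors
$C_{\tilde F}$ are isomorphic.

The formula of Remark \ref{formula} differs from the one printed in
\cite[Theorem 4.6]{O2} in two ways. It contains $\sigma$, which accounts for
the action of $\hZ$ through $\Phi\circ\beta$. The sign and the indices of the
terms in $g_j$ are also different; ours match
\cite[Proposition 4.10]{GLQ}, where one divides by $p!\equiv-p$ instead of
$p$.
\end{rem}

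\begin{thebibliography}{GLQ}

\bibitem[Ba]{Ba} M.~Barz,
\emph{Logarithmic de Rham stacks and non-abelian Hodge theory},
arXiv:2512.04300.

\bibitem[B]{B} P.~Berthelot,
\emph{$\cD$-modules arithm\'etiques I. Op\'erateurs diff\'erentiels de niveau
fini}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{29} (1996), 185--272.

\bibitem[DI]{DI} P.~Deligne and L.~Illusie,
\emph{Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham},
Invent. Math. \textbf{89} (1987), 247--270.

\bibitem[F]{F} S.~Fersi,
\emph{Indexed logarithmic Cartier transform}, arXiv:2610.07543.

\bibitem[GLQ]{GLQ} M.~Gros, B.~Le Stum and A.~Quir\'os,
\emph{A Simpson correspondence in positive characteristic},
Publ. Res. Inst. Math. Sci. \textbf{46} (2010), 1--35.

\bibitem[K]{K} K.~Kato,
\emph{Logarithmic structures of Fontaine-Illusie}, in: Algebraic analysis,
geometry, and number theory, Johns Hopkins Univ. Press, 1989, 191--224.

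\bibitem[LSZ]{LSZ} G.~Lan, M.~Sheng and K.~Zuo,
\emph{Nonabelian Hodge theory in positive characteristic via exponential
twisting}, arXiv:1312.0393.

\bibitem[L]{L} P.~Lorenzon,
\emph{Indexed algebras associated to a log structure and a theorem of
$p$-descent on log schemes}, Manuscripta Math. \textbf{101} (2000), 271--299.

\bibitem[M]{M} C.~Montagnon,
\emph{G\'en\'eralisation de la th\'eorie arithm\'etique des $\cD$-modules \`a
la g\'eom\'etrie logarithmique}, thesis, Universit\'e de Rennes 1, 2002.

\bibitem[OV]{OV} A.~Ogus and V.~Vologodsky,
\emph{Nonabelian Hodge theory in characteristic $p$},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{106} (2007), 1--138.

\bibitem[O1]{O1} S.~Ohkawa,
\emph{On logarithmic nonabelian Hodge theory of higher level in
characteristic $p$}, Rend. Sem. Mat. Univ. Padova \textbf{134} (2015),
47--91.

\bibitem[O2]{O2} S.~Ohkawa,
\emph{On log local Cartier transform of higher level in characteristic $p$},
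arXiv:1410.0535.

\bibitem[S]{S} D.~Schepler,
\emph{Logarithmic nonabelian Hodge theory in characteristic $p$},
arXiv:0802.1977.

\bibitem[T]{T} G.~Terentiuk,
\emph{Ogus-Vologodsky equivalence via stacks}, arXiv:2604.04317.

\end{thebibliography}

\end{document}
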